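\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}

\title{\Large Step functions and quasi-coboundaries of irrational rotations:\\
a short proof of the Guenais--Parreau criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Guenais and Parreau determined when the equation
$\exp(2\mathrm i\pi\phi)=\exp(2\mathrm i\pi t)\,f/f\circ T$ has a measurable
solution, for $T$ an irrational rotation and $\phi$ a multiple of the
indicator of an interval. We give a short self-contained proof of their
theorem. Necessity comes from comparing an upper and a lower bound for the
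local averages of $f$. Sufficiency comes from the convergence of a lacunary
series. The same argument proves their extension to step functions with any
number of jumps.

\tableofcontents

\part{General presentation}

\section{Introduction.}

\subsection{The cohomological equation.}

Let $T$ be the rotation by an irrational $\alpha\in(0,1)$ on $\T=\R/\Z$, with
Lebesgue measure $\lambda$, and write $e(x)=\exp(2\mathrm i\pi x)$. Given a
real step function $\phi$ and $t\in\T$, we ask whether
\begin{equation}\label{eq}
e(\phi)=e(t)\,\frac{f}{f\circ T}\qquad\text{a.e.}
\end{equation}
has a \emph{solution}, that is, holds for some measurable $f$ of modulus $1$.
This question governs the eigenvalues of three-interval exchanges and of
special flows under step functions.

For half the indicator of an interval, the equation was studied by Katok and
Stepin \cite{KS} and by Veech \cite{V}. Stewart \cite{S} and Merrill \cite{M}
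treated arbitrary multiples. These works left a gap between necessary and
sufficient conditions, which Guenais and Parreau closed in \cite{GP}. Their
statements use the following notation.

\begin{itemize}
\item $(a_n)_{n\ge1}$ and $(p_n/q_n)_{n\ge0}$ are the partial quotients and
the convergents of $\alpha$, with $p_0=0$ and $q_0=1$.
\item $[x]$ is a nearest integer to $x$, $\langle x\rangle=x-[x]$ and
$\|x\|=|\langle x\rangle|$. The fractional part is $\{x\}$.
\item $\omega(x)=\{x\}-\frac12$ and
$\phi_\beta(x)=\omega(x-\beta)-\omega(x)$. Thus
$\phi_\beta=\one_{[0,\beta)}-\beta$ for $0\le\beta<1$.
\end{itemize}

\begin{theo}[{\cite[Th\'eor\`eme 1]{GP}}]\label{th1}
Let $s\in\R\setminus\Z$ and $\beta,t\in\T$. Equation \eqref{eq} with
$\phi=s\phi_\beta$ has a solution if and only if, for some integers $b_n$
and $k'$,
\[
\beta=\sum_{n\ge0}b_nq_n\alpha,\qquad
t=k'\alpha-\sum_{n\ge0}[b_ns]\,q_n\alpha\pmod 1,
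\]
\[
\sum_{n\ge0}\frac{|b_n|}{a_{n+1}}<\infty,\qquad
\sum_{n\ge0}\|b_ns\|^2<\infty .
\]
\end{theo}

A step function of mean zero with jumps $-s_j$ at the points $\beta_j$ is
a.e.\ equal to
\begin{equation}\label{step}
\phi(x)=\sum_{j=0}^m s_j\,\omega(x-\beta_j),\qquad\text{where }
\sum_{j=0}^m s_j=0.
\end{equation}
For such functions, necessity is stated under the hypothesis
\begin{equation}\tag{H}
\sum_{j\in J}s_j\notin\Z\quad\text{for every nonempty }
J\subsetneq\{0,\dots,m\}.
\end{equation}

\begin{theo}[{\cite[Th\'eor\`eme 2]{GP}}]\label{th2}
Let $m\ge1$, let $\phi$ be given by \eqref{step}, and let $t\in\T$. Let
$\mathcal P$ be a partition of $\{0,\dots,m\}$, with a point
$\beta_J\in\{\beta_j:j\in J\}$ chosen for each $J\in\mathcal P$.
Equation \eqref{eq} has a solution if there are integers $b_n^j$ and $k'$
such that:
\begin{enumerate}
\item[(i)] $s_J=\sum_{j\in J}s_j$ is an integer for each $J\in\mathcal P$;
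\item[(ii)] for $j\in J\in\mathcal P$ we have
$\beta_j=\beta_J+\sum_{n\ge0}b_n^jq_n\alpha \pmod 1$, with
\[
\sum_{n\ge0}\frac{|b_n^j|}{a_{n+1}}<\infty,\qquad
\sum_{n\ge0}\Bigl\|\sum_{j\in J}b_n^js_j\Bigr\|^2<\infty ;
\]
\item[(iii)] $t=k'\alpha-\sum_{J\in\mathcal P}t_J\pmod 1$, where
$t_J=s_J\beta_J+\sum_{n\ge0}\bigl[\sum_{j\in J}b_n^js_j\bigr]q_n\alpha$.
\end{enumerate}
If {\rm(H)} holds and \eqref{eq} has a solution, then these conditions hold
for the trivial partition and any choice of $\beta_J$.
\end{theo}

To our knowledge the proof in \cite{GP} is the only one available; later
papers such as \cite{CM,CP} quote the result. For necessity, that proof first
analyses the ergodic sums of $\phi$ on the towers of the rotation. It then
shows that explicit approximate solutions converge to $f$, proves that their
successive quotients are asymptotically independent, and evaluates the
resulting infinite product. Theorem \ref{th2} requires a second pass through
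these steps and a further case analysis.

Here we work with $f$ itself and need none of these steps. Both theorems
follow from one argument, which uses only elementary analysis and the
standard facts on continued fractions recalled in \S\ref{cf}.

Several ingredients have earlier sources. The use of $f\circ T^{q_n}\to f$
goes back to \cite{V,S}. The link between $\|q_n\beta\|$ and Ostrowski
expansions is studied in \cite{L,KL} and in the appendix of \cite{GP}.
Lemma \ref{upper} is a standard Littlewood--Paley estimate; it plays the part
that martingale orthogonality plays in the eigenvalue criteria of
\cite{CDHM,BDM}. The approximate solutions in \S\ref{suff} are those of
\cite{M,GP}. The comparison of ergodic sums with $1/q_n$-periodic functions,
and hence with lacunary series, is used in \cite{CIL}.

\subsection{Plan of the article.}

Section 2 fixes notation and outlines the argument. Section 3 proves both
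implications for sums $\sum_j s_j\phi_{\beta_j}$, which includes
Theorem \ref{th1}. Section 4 deduces Theorem \ref{th2}.

\section{Preliminaries.}

\subsection{Notation and definitions.}

\subsubsection{Cocycles and trivial coboundaries.}

We write $\psi^{(N)}=\sum_{0\le i<N}\psi\circ T^i$. Define $\omega_k$ for
$k\in\Z$ by $\omega_0=0$ and $\omega_k-\omega_{k-1}=\omega\circ T^{-k}$.
Telescoping gives
\begin{equation}\label{triv}
\phi_{k\alpha}=\omega_k-\omega_k\circ T .
\end{equation}
Arcs of $\T$ are half-open, of the form $[x,y)$.

\subsubsection{Continued fractions and Ostrowski expansions.}\label{cf}

Put $\theta_n=q_n\alpha-p_n=(-1)^n\alpha_n$. The sequence $(\alpha_n)$ is
positive and decreasing, and for $n\ge1$ (see \cite{K})
\[
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad
\alpha_{n-1}=a_{n+1}\alpha_n+\alpha_{n+1},\qquad
q_n\alpha_{n-1}+q_{n-1}\alpha_n=1 .
\]
We use freely the following consequences, valid for $n\ge0$:
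\[
\tfrac12<q_{n+1}\alpha_n<1,\qquad q_n\alpha_n<\frac1{a_{n+1}},\qquad
q_{n+2}\ge2q_n,\qquad \alpha_{n+2}\le\tfrac12\alpha_n .
\]
Moreover $\|k\alpha\|\ge\alpha_{n-1}$ for $0<|k|<q_n$. Hence, for an arc $I$,
\begin{equation}\label{disj}
\lambda(I)\le\alpha_{n-1}\quad\Longrightarrow\quad
I,\ TI,\ \dots,\ T^{q_n-1}I\text{ are disjoint.}
\end{equation}
A series $\sum b_nq_n\alpha$ in $\T$ is understood as
$\sum b_n\theta_n \bmod 1$. We obtain such expansions from a linear formula.

\begin{lemma}\label{digits}
Let $\beta\in\T$ and let $(u_n)_{n\ge0}$ be a bounded real sequence with
$u_n=q_n\beta\pmod1$. Then the numbers
\[
b_n=(-1)^n(a_{n+1}u_n+u_{n-1}-u_{n+1})\qquad(n\ge1)
\]
are integers, and $\beta=\sum_{n\ge0}b_nq_n\alpha\pmod 1$ for a suitable
integer $b_0$.
\end{lemma}

\begin{proof}
The recurrence for $q_n$ shows that $b_n\in\Z$. Put
$\rho_n=u_n\alpha_{n-1}+u_{n-1}\alpha_n$. The recurrence for $\alpha_n$ gives
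$\rho_n-\rho_{n+1}=b_n\theta_n$. Since $\rho_n\to0$, we get
$\rho_1=\sum_{n\ge1}b_n\theta_n$. Finally, lifting $\beta$ to $\R$,
\[
\rho_1-\beta=(u_1-q_1\beta)\alpha_0+(u_0-q_0\beta)\alpha_1\in\Z\alpha+\Z .
\qedhere
\]
\end{proof}

\subsection{Outline of the proof.}

For a solution $f$, the quotient $f\circ T^N/f$ is an explicit step function.
Hypothesis (H) lets us bound $\|q_n\beta_j\|$ by the squared distance of this
function from $1$, for $N=q_n$ (Lemma \ref{rigid}).

We then average $f$ over arcs of length comparable to $\alpha_n$, obtaining
$F_n$, and consider $\|F_n\circ T^{cq_n}-F_n\|_2^2$ for $1\le c\le a_{n+1}$.
These quantities are summable in $n$ for any $f\in L^2$ (Lemma \ref{upper}).
For a solution they are bounded below in terms of the step function
(Lemma \ref{lower}). Taking $c=1$ gives the first series of
Theorem \ref{th1}. Taking $c$ comparable to $a_{n+1}$ gives the second.

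In the other direction, the quotient of two successive approximate solutions
of the equation in Theorem \ref{th1} is a constant times
$e(\langle b_ns\rangle\,\omega(q_nx))$, outside sets of summable measure.
The series of these phases converges in $L^2$.

\part{The cohomological equation for step functions}

\section{Sums of functions with two discontinuities.}

In this section
\[
\phi=\sum_{j=1}^m s_j\phi_{\beta_j},
\]
where the $\beta_j\in\T$ need not be distinct or nonzero. This is
\eqref{step} with $\beta_0=0$ and $s_0=-(s_1+\dots+s_m)$.
Consider the following condition.

\medskip\noindent
(C)\ \ \emph{There are integers $k'$ and $b_n^j$ $(n\ge0,\ 1\le j\le m)$ such
that, with $\sigma_n=\sum_{j=1}^m s_jb_n^j$,}
\[
\beta_j=\sum_{n\ge0}b_n^jq_n\alpha,\qquad
t=k'\alpha-\sum_{n\ge0}[\sigma_n]q_n\alpha\pmod1,
\]
\[
\sum_{j=1}^m\sum_{n\ge0}\frac{|b_n^j|}{a_{n+1}}<\infty,\qquad
\sum_{n\ge0}\|\sigma_n\|^2<\infty .
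\]

\begin{prop}\label{pn}
If {\rm(H)} holds and \eqref{eq} has a solution, then {\rm(C)} holds.
\end{prop}

\begin{prop}\label{ps}
If {\rm(C)} holds, then \eqref{eq} has a solution.
\end{prop}

For $m=1$, hypothesis (H) says that $s_1\notin\Z$. So Theorem \ref{th1} is
the case $m=1$ of these two propositions.

\subsection{Necessary conditions.}

Assume (H) and let $f$ be a solution. For $N\ge1$,
\[
f\circ T^N=g_Nf,\qquad\text{where } g_N=e(Nt-\phi^{(N)}).
\]
Put $M=m+1$. The points $\beta_j-i\alpha$ ($0\le j\le m$, $0\le i<N$) cut
$\T$ into at most $MN$ arcs, which we call \emph{$N$-arcs}. The functions
$\phi_{\beta_j}^{(N)}$ and $g_N$ are constant on each $N$-arc.

\subsubsection{Ostrowski decomposition.}

For $1\le j\le m$ put
\[
u_n^j=\langle q_n\beta_j\rangle,\qquad Z_n^j=\phi_{\beta_j}^{(q_n)}+u_n^j .
\]
Since $\phi_\beta=-\beta\pmod1$, the function $Z_n^j$ is integer-valued. Its
mean is $u_n^j$. Let $\kappa$ be the minimum of $|e(\sum_{j\in J}s_j)-1|$
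over nonempty $J\subsetneq\{0,\dots,m\}$. By (H) we have $0<\kappa\le2$. Put
$C=144/\kappa^2\ge36$.

\begin{lemma}\label{rigid}
For $n\ge1$ and $1\le j\le m$,
\[
|u_n^j|\le\int|Z_n^j|\,d\lambda\le C\,\|g_{q_n}-1\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $q=q_n$, $\psi=\phi_{\beta_j}^{(q)}$ and $D_yv=v(\cdot+y)-v$. Call
$y\in\T$ \emph{elementary} if $y=h$ with $|h|\le\alpha_{n-1}$, or
$y=i\alpha$ with $0\le i<q$. We claim that for elementary $y$ there is a set
$R$ such that
\begin{equation}\label{zeroone}
D_y\omega^{(q)}=\text{constant}\pm\one_R .
\end{equation}
Indeed, $D_h\omega=h-\sgn(h)\one_I$ for an arc $I$ of length $|h|$. By
\eqref{disj}, $D_h\omega^{(N)}$ therefore has this form whenever $N\le q$ and
$|h|\le\alpha_{n-1}$. The case $y=i\alpha$ follows from the identity
$D_{i\alpha}\omega^{(q)}=D_{\theta_n}\omega^{(i)}$.

Put $J(x)=\{l\in\{0,\dots,m\}:x-\beta_l\in R\}$. By \eqref{step} and
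\eqref{zeroone},
\[
D_y\phi^{(q)}(x)=\pm\sum_{l\in J(x)}s_l,\qquad
D_y\psi(x)=\pm\bigl(\one_R(x-\beta_j)-\one_R(x-\beta_0)\bigr).
\]
If $D_y\psi(x)\ne0$, then $|D_y\psi(x)|=1$ and $J(x)$ is nonempty and proper,
so $|D_yg_q(x)|\ge\kappa$. Hence
\[
\kappa\|D_y\psi\|_2\le\|D_yg_q\|_2\le2\|g_q-1\|_2 .
\]

Every $y\in\T$ is a sum of three elementary points. Indeed, choose $0\le i<q$
with $\|y-ip_n/q\|\le1/(2q)<\alpha_{n-1}$, and note that
$\|ip_n/q-i\alpha\|<\alpha_n$. Thus
$\|D_y\psi\|_2\le(6/\kappa)\|g_q-1\|_2$ for all $y$. Since $\psi$ has mean
zero, averaging over $y$ gives the same bound for $\|\psi\|_2$.

Finally, $\psi=-u_n^j\pmod 1$ implies $|u_n^j|\le|\psi|$, so
$|Z_n^j|\le2|\psi|$. As $Z_n^j$ is integer-valued,
$|Z_n^j|\le(Z_n^j)^2\le4\psi^2$. Integrating gives the result.
\end{proof}

Translation is continuous in $L^2$, so
$\|g_{q_n}-1\|_2=\|f(\cdot+\theta_n)-f\|_2\to0$. Therefore $u_n^j\to0$, and
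the set
\[
E_n=\{x:\ Z_n^j(x)\ne0\text{ for some }j\}
\]
is a union of $q_n$-arcs with $\lambda(E_n)\to0$. Moreover,
\begin{equation}\label{w}
g_{q_n}=e(w_n)\ \text{ outside }E_n,\qquad\text{where }
w_n=\Bigl\langle q_nt+\sum_{j=1}^m s_ju_n^j\Bigr\rangle .
\end{equation}
Apply Lemma \ref{digits} to $\beta_j$ with the sequence $u_n^j$, and to $t$
with the sequence $w_n-\sum_js_ju_n^j$. We obtain
$\beta_j=\sum b_n^jq_n\alpha$ and $t=\sum b_n'q_n\alpha$. With
$\sigma_n=\sum_js_jb_n^j$, the coefficients satisfy, for $n\ge1$,
\begin{align}
b_n^j&=(-1)^n(a_{n+1}u_n^j+u_{n-1}^j-u_{n+1}^j),\label{b}\\
b_n'+\sigma_n&=(-1)^n(a_{n+1}w_n+w_{n-1}-w_{n+1}).\label{bprime}
\end{align}

\subsubsection{Local averages of the transfer function.}

Put $\eta=1/(96CM^2)$, $\delta_n=\eta\alpha_n$, and
\[
F_n(x)=\frac1{\delta_n}\int_0^{\delta_n}f(x+y)\,dy,\qquad
S_n(N)=\|F_n\circ T^N-F_n\|_2^2 .
\]
Then $|F_n|\le1$ and $F_n\to f$ in $L^2$.

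\begin{lemma}\label{upper}
For any integers $1\le c_n\le a_{n+1}$, we have
$\sum_{n\ge1}S_n(c_nq_n)<\infty$.
\end{lemma}

\begin{proof}
By Parseval's identity, the sum equals
$\sum_{k\ne0}|\hat f(k)|^2\sum_n\mu_n(k)^2$, where
\[
\mu_n(k)=|e(kc_n\theta_n)-1|\,
\Bigl|\frac{\sin\pi k\delta_n}{\pi k\delta_n}\Bigr|
\le\min\Bigl(2\pi|k|\alpha_{n-1},\ 2,\ \frac1{\eta|k|\alpha_n}\Bigr).
\]
Use the first bound when $|k|\alpha_{n-1}\le1$, the third when
$|k|\alpha_n\ge1$, and the second for the at most one remaining $n$. Since
$\alpha_{n+2}\le\alpha_n/2$, comparison with geometric series bounds
$\sum_n\mu_n(k)^2$ independently of $k$.
\end{proof}

\begin{lemma}\label{lower}
For all large $n$, every $N\ge1$ and every nonempty union $A$ of $N$-arcs,
\[
S_n(N)\ge\frac12\int_A|g_N-1|^2\,d\lambda-3M^2N\delta_n\max_A|g_N-1|^2 .
\]
\end{lemma}

\begin{proof}
If $g_N=\gamma$ on $[x,x+\delta_n)$, then
\begin{equation}\label{transport}
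F_n(T^Nx)=\gamma F_n(x).
\end{equation}
We show that $|F_n|$ is not small on average over any sufficiently long arc.
Put $d=1-|F_n|^2\in[0,1]$, and take $n$ so large that
$\int d\,d\lambda\le\eta/2$. By \eqref{transport} with $N=1$, we have
$d\circ T=d$ outside a set of measure at most $M\delta_n$. Hence
$\|d\circ T-d\|_1\le M\delta_n$.

Let $I$ be an arc of length at most $\alpha_n$. The arcs $T^iI$,
$0\le i<q_{n+1}$, are disjoint by \eqref{disj}. So for each such $i$,
\[
\int_Id-\int_{T^iI}d=\sum_{0\le l<i}\int_{T^lI}(d-d\circ T)\le M\delta_n .
\]
Averaging over $i$ and using $1/q_{n+1}<2\alpha_n$, we get
\[
\int_Id\le M\delta_n+2\alpha_n\int_\T d\le2M\delta_n .
\]
An arbitrary arc $I$ splits into at most $1+\lambda(I)/\alpha_n$ such arcs.
Since $2M\eta\le\frac12$, it follows that
\begin{equation}\label{mass}
\int_I|F_n|^2\,d\lambda\ge\tfrac12\lambda(I)-2M\delta_n .
\end{equation}

Now let $I$ be an $N$-arc on which $g_N=\gamma$. Remove its final part of
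length $\delta_n$ (all of it, if it is shorter), and apply \eqref{transport}
and \eqref{mass} on what remains. This gives
\[
\int_I|F_n\circ T^N-F_n|^2\,d\lambda\ge
|\gamma-1|^2\bigl(\tfrac12\lambda(I)-3M\delta_n\bigr).
\]
Sum over the at most $MN$ arcs that make up $A$.
\end{proof}

\subsubsection{The two series: proof of Proposition \ref{pn}.}

Throughout, $n$ is large.

\medskip\noindent\emph{First series.}
Suppose $b_n^j\ne0$. Since $u_{n\pm1}^j\to0$, formula \eqref{b} gives
$|b_n^j|\le a_{n+1}|u_n^j|+\frac12$, and so $|b_n^j|\le2a_{n+1}|u_n^j|$.
Apply Lemma \ref{rigid}, then Lemma \ref{lower} with $N=q_n$ and $A=\T$:
\[
\frac{|b_n^j|}{a_{n+1}}\le2C\|g_{q_n}-1\|_2^2
\le4C\,S_n(q_n)+48CM^2q_n\delta_n
\le4C\,S_n(q_n)+\frac1{2a_{n+1}} .
\]
As $|b_n^j|\ge1$, we conclude that $|b_n^j|/a_{n+1}\le8C\,S_n(q_n)$. This
also holds when $b_n^j=0$. By Lemma \ref{upper},
$\sum_n|b_n^j|/a_{n+1}<\infty$.

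\medskip\noindent\emph{Second series.}
Put $\ell_n=\lceil a_{n+1}/(4M)\rceil$. Let $c_n$ be the largest integer in
$[1,\ell_n]$ such that $c_n|w_n|\le\frac12$; it exists because
$|w_n|\le\frac12$. Put $N=c_nq_n$ and $A=\{g_N=e(c_nw_n)\}$. Since
\[
g_N(x)=\prod_{0\le i<c_n}g_{q_n}(x+i\theta_n),
\]
\eqref{w} shows that the complement of $A$ lies in
$\bigcup_{0\le i<c_n}(E_n-i\theta_n)$. The set $E_n$ consists of at most
$Mq_n$ arcs, so this union has measure at most
\[
\lambda(E_n)+Mq_n(c_n-1)\alpha_n\le\lambda(E_n)+\tfrac14\le\tfrac12 .
\]
Also $3M^2N\delta_n\le3M^2\eta\le\frac18$. By Lemma \ref{lower}, and since
$|e(x)-1|\ge4|x|$ for $|x|\le\frac12$,
\[
S_n(c_nq_n)\ge\tfrac18|e(c_nw_n)-1|^2\ge2(c_nw_n)^2 .
\]
Lemma \ref{upper} now gives $\sum(c_nw_n)^2<\infty$. In particular
$(c_n+1)|w_n|\le\frac12$ for large $n$, and maximality forces
$c_n=\ell_n\ge a_{n+1}/(4M)$. Therefore $\sum(a_{n+1}w_n)^2<\infty$.

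By \eqref{bprime}, it follows that $\sum(b_n'+\sigma_n)^2<\infty$. Hence
$\sum\|\sigma_n\|^2<\infty$, and $b_n'=-[\sigma_n]$ for all large $n$.
Condition (C) holds with $k'$ equal to the finite sum
$\sum_n(b_n'+[\sigma_n])q_n$. \qed

\subsection{Sufficient conditions.}\label{suff}

\begin{lemma}\label{hermite}
Let $k,b\in\Z$ and $K\ge\max(|k|,|k+bq_n|)$. The function
\[
x\longmapsto\omega_{k+bq_n}(x)-\omega_k(x)-b\,\omega(q_nx)
\]
is constant on the set $\{x:\|q_nx\|>K\alpha_n\}$.
\end{lemma}

\begin{proof}
Write $p=p_n$ and $q=q_n$. We have
$\omega_{k+bq}(x)-\omega_k(x)=\sgn(b)\sum_i\omega(x-i\alpha)$, where $i$ runs
over $|b|q$ consecutive integers with $|i|\le K$. On the given set,
\[
\|x-ip/q\|\ge\|qx\|/q>|i\theta_n|/q,
\]
so $\omega(x-i\alpha)=\omega(x-ip/q)-i\theta_n/q$. Sum over $i$, using
Hermite's identity
\[
\sum_{i\bmod q}\omega(x-ip/q)=\omega(qx).\qedhere
\]
\end{proof}

\begin{lemma}\label{lacunary}
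If $\sum\varepsilon_n^2<\infty$, then $\sum\varepsilon_n\,\omega(q_nx)$
converges in $L^2(\T)$.
\end{lemma}

\begin{proof}
The function $\omega(q_nx)$ has a periodic primitive bounded by $1/(8q_n)$,
and $\omega(q_lx)$ has total variation $2q_l$. Integrating by parts, we get
for $l\le n$
\[
\Bigl|\int\omega(q_lx)\,\omega(q_nx)\,dx\Bigr|\le\frac{q_l}{4q_n}
\le\tfrac14\,2^{-\lfloor(n-l)/2\rfloor}.
\]
Using $2|\varepsilon_l\varepsilon_n|\le\varepsilon_l^2+\varepsilon_n^2$, we
obtain $\|\sum\varepsilon_n\omega(q_n\cdot)\|_2^2\le2\sum\varepsilon_n^2$ for
every finite range of indices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ps}]
Put $k_n^j=\sum_{l<n}b_l^jq_l$, $k_n'=k'-\sum_{l<n}[\sigma_l]q_l$, and
\[
f_n(x)=e\Bigl(\sum_{j=1}^ms_j\,\omega_{k_n^j}(x)+k_n'x\Bigr).
\]
By \eqref{triv},
\begin{equation}\label{approx}
e\Bigl(\sum_{j=1}^ms_j\phi_{k_n^j\alpha}\Bigr)
=e(k_n'\alpha)\,\frac{f_n}{f_n\circ T}.
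\end{equation}
Let $K_n=\sum_j\sum_{l\le n}|b_l^j|q_l$ and
$X_n=\{x:\|q_nx\|\le K_n\alpha_n\}$. Since
$\sum_{n\ge l}\alpha_n\le4\alpha_l$,
\[
\sum_n\lambda(X_n)\le2\sum_nK_n\alpha_n
\le8\sum_{j,l}|b_l^j|q_l\alpha_l
\le8\sum_{j,l}\frac{|b_l^j|}{a_{l+1}}<\infty .
\]
The function $e(-[\sigma_n]q_nx)$ is a constant multiple of
$e(-[\sigma_n]\omega(q_nx))$. So Lemma \ref{hermite} provides constants $z_n$
of modulus $1$ such that
\[
\frac{f_{n+1}(x)}{f_n(x)}
=z_n\,e\bigl(\langle\sigma_n\rangle\,\omega(q_nx)\bigr)
\qquad\text{for }x\notin X_n .
\]
By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many
$X_n$. By Lemma \ref{lacunary}, a subsequence of the partial sums of
$\sum\langle\sigma_n\rangle\,\omega(q_nx)$ converges a.e. Along this
subsequence, $f_n/(z_0\cdots z_{n-1})$ converges a.e.\ to a function $f$ of
modulus $1$. Since $\phi_{k_n^j\alpha}\to\phi_{\beta_j}$ a.e.\ and
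$k_n'\alpha\to t$, passing to the limit in \eqref{approx} gives \eqref{eq}.
\end{proof}

This completes the proof of Theorem \ref{th1}.

\section{General step functions.}

We deduce Theorem \ref{th2} from the two propositions.

\subsection{Necessary conditions.}

Assume (H), and that \eqref{eq} has a solution. Translating $\phi$ and $f$
leaves $t$ unchanged. After renumbering, we may therefore assume that the
chosen point $\beta_J$ is $\beta_0=0$. Then
$\phi=\sum_{j\ge1}s_j\phi_{\beta_j}$. Proposition \ref{pn} gives (i)--(iii)
for the trivial partition, with $b_n^0=0$ and $s_J=0$.

\subsection{Converse.}

Assume (i)--(iii), and put
$\psi_J=\sum_{j\in J}s_j\phi_{\beta_j-\beta_J}$. By Proposition \ref{ps},
there are measurable functions $f_J$ of modulus $1$ with
\[
e(\psi_J)=e(s_J\beta_J-t_J)\,\frac{f_J}{f_J\circ T}.
\]
The $s_J$ are integers with sum zero, so
\[
\phi(x)-\sum_{J\in\mathcal P}\psi_J(x-\beta_J)
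=\sum_{J\in\mathcal P}s_J\,\omega(x-\beta_J)
=-\sum_{J\in\mathcal P}s_J\beta_J\pmod1 .
\]
Hence $f(x)=e(k'x)\prod_{J\in\mathcal P}f_J(x-\beta_J)$ solves \eqref{eq}.
\qed

\begin{thebibliography}{99}

\bibitem{BDM} X. Bressaud, F. Durand and A. Maass,
\emph{Necessary and sufficient conditions to be an eigenvalue for linearly
recurrent dynamical Cantor systems}, J. London Math. Soc. 72 (2005);
arXiv:0801.4619.

\bibitem{CIL} J.-P. Conze, S. Isola and S. Le Borgne,
\emph{Diffuse behaviour of ergodic sums over rotations}, arXiv:1705.10550.

\bibitem{CM} J.-P. Conze and J. Marco,
\emph{Remarks on step cocycles over rotations, centralizers and
coboundaries}, arXiv:1302.3075.

\bibitem{CP} J.-P. Conze and A. Pi\k{e}kniewska,
\emph{On multiple ergodicity of affine cocycles over irrational rotations},
arXiv:1209.3798.

\bibitem{CDHM} M. I. Cortez, F. Durand, B. Host and A. Maass,
\emph{Continuous and measurable eigenfunctions of linearly recurrent
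dynamical Cantor systems}, J. London Math. Soc. 67 (2003); arXiv:0801.4616.

\bibitem{GP} M. Guenais and F. Parreau,
\emph{Valeurs propres de transformations li\'ees aux rotations irrationnelles
et aux fonctions en escalier}, arXiv:math/0605250 (2006).

\bibitem{KS} A. B. Katok and A. M. Stepin,
\emph{Approximations in ergodic theory}, Uspekhi Mat. Nauk 22 (1967), no.~5,
81--106.

\bibitem{K} A. Ya. Khinchin,
\emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{KL} C. Kraaikamp and P. Liardet,
\emph{Good approximations and continued fractions},
Proc. Amer. Math. Soc. 112 (1991), 303--309.

\bibitem{L} G. Larcher,
\emph{A convergence problem connected with continued fractions},
Proc. Amer. Math. Soc. 103 (1988), 718--722.

\bibitem{M} K. D. Merrill,
\emph{Cohomology of step functions under irrational rotations},
Israel J. Math. 52 (1985), 320--340.

\bibitem{S} M. Stewart,
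\emph{Irregularities of uniform distribution},
Acta Math. Acad. Sci. Hungar. 37 (1981), 185--221.

\bibitem{V} W. A. Veech,
\emph{Strict ergodicity in zero dimensional dynamical systems and the
Kronecker--Weyl theorem mod 2}, Trans. Amer. Math. Soc. 140 (1969), 1--33.

\end{thebibliography}

\end{document}
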